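\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Ha}{\mathcal H}
\newcommand{\Ex}{\mathcal E}
\newcommand{\Cy}{\mathcal C}
\newcommand{\Nn}{\mathcal N}
\newcommand{\bx}{\mathbf x}
\newcommand{\bS}{\mathbf S}
\newcommand{\bX}{\mathbf X}
\newcommand{\bL}{\boldsymbol\Lambda}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{Weighted analytic regularity for relativistic\\ many-electron atoms and molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

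\begin{document}
\maketitle

\begin{abstract}
We show that every eigenfunction of the Chandrasekhar or Brown--Ravenhall Hamiltonian of an atom or molecule is real analytic away from particle collisions, and that its density is real analytic away from the nuclei. Both statements come with weighted bounds of factorial type. In the Chandrasekhar model the critical nuclear charge is included, and the bounds for the density have the optimal exponent. The proof combines a Caffarelli--Silvestre extension in each electron variable with a Caccioppoli inequality and bootstrapping along vector fields tangent to all collision sets.
\end{abstract}

\section{Introduction}

This paper concerns bound states of $N$ electrons with relativistic kinetic energy,
\begin{equation}\label{eq:intro}
\sum_{j=1}^N\sqrt{1-\Delta_j}\;\psi+V\psi=E\psi\qquad\text{in }\R^{3N},
\end{equation}
where $V$ is the Coulomb potential of the electrons and of finitely many fixed nuclei. Besides this model, named after Chandrasekhar, we treat the Brown--Ravenhall model \cite{BR51}, in which the Dirac--Coulomb operator is projected onto states of positive free energy. We ask whether $\psi$ is real analytic wherever $V$ is, whether the electron density $\rho$ is real analytic away from the nuclei, and how the derivatives grow near the singularities.

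For the nonrelativistic Schr\"odinger operator, analyticity of $\psi$ off the collision set is classical elliptic theory. The density is harder, since its definition integrates across collisions. Its analyticity was proved in \cite{FHHS04} by differentiating whole clusters of electrons, and again in \cite{Jec10} by means of a deformation due to Hunziker \cite{Hun86}. The one-particle density matrix is treated in \cite{HS20}. Bounds for derivatives of each fixed order, in terms of the distance to the singularities, are given in \cite{FS21,HS22}.

Much less is known for \eqref{eq:intro}. The closest result is that of Fournais and S{\o}rensen \cite{FS08}, who proved that $\rho$ is $C^\infty$ away from the nuclei. Analyticity was obtained in \cite{DFSS12} for the orbitals of the Hartree--Fock approximation, which solve equations in $\R^3$. To our knowledge, the analyticity of $\psi$ and $\rho$ for $N\ge2$ has remained open in both models. One obstacle is that the kinetic energy in \eqref{eq:intro} is not pseudolocal. Its kernel is singular wherever all electrons but one stay in place, so the equation at a regular point involves the values of $\psi$ at distant collisions.

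Theorem~\ref{thm:main} answers the three questions for any number of electrons and nuclei. It applies to all eigenvalues, including embedded ones, and assumes neither symmetry nor decay of $\psi$.

The plan of the proof comes from the work of Faustmann, Marcati, Melenk, and Schwab \cite{FMMS22} on the fractional Laplacian in polygons. They make the operator local by the extension of \cite{CS07}, differentiate tangentially to the singular set, and combine Caccioppoli estimates on coverings by scaled balls. Here the collision sets take the place of edges and vertices. Each electron needs its own extension, which controls derivatives in the variable of that electron only, so the local iteration of \cite{FMMS22} is not available as it stands. We therefore move all electrons by the same compactly supported vector field, as in \cite{Hun86,Jec10}. This motion is tangent to every collision set. The extension shows that the resulting change of the kinetic energy is controlled by a \emph{local} energy, and a Caccioppoli inequality bounds that energy by the density. The bootstrapping then takes the form of a linear differential equation in the form domain, which requires no spectral gap.

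\subsection{Impact on density functional theory}

The Hohenberg--Kohn theorem \cite{HK64} states that the ground state density determines the external potential. Its proof needs the ground state to be nonzero almost everywhere, which for Schr\"odinger operators follows from unique continuation; see \cite{Gar18}. Analyticity supplies this property for relativistic molecules (Corollary~\ref{cor:HK}). It also shows, in both models, that the density is determined by its values on any set of positive measure.

\subsection{Structure of this text}

Section~\ref{sec:setting} defines the Hamiltonians and states the main result. Section~\ref{sec:ext} contains the local estimates for the extension, and Section~\ref{sec:tang} the tangential regularity. In Section~\ref{sec:weighted} these are turned into weighted pointwise bounds by scaling and covering. Section~\ref{sec:concl} lists what remains open. Two auxiliary facts are proved in the appendices.

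\subsection{Notation}

Points of $\R^{3N}$ are written $\bx=(x_1,\dots,x_N)$, and $\hat\bx_j$ collects all variables except $x_j$. Functions of one electron take values in $\mathbb C^q$, and functions of $N$ electrons in $(\mathbb C^q)^{\otimes N}$. A subscript $j$ on a one-electron operator means that it acts on the $j$th electron. We write $\|\cdot\|$ for the $L^2$-norm and $\ip\cdot\cdot$ for the inner product, antilinear in the first argument, and for the dualities that extend it. The symbol $\lesssim$ hides constants that depend only on the Hamiltonian and on $E$. The same dependence is allowed for $C$ and $\gamma$, whose values may change from line to line.

\section{Setting}\label{sec:setting}

Let $R_1,\dots,R_M\in\R^3$ be distinct, let $\nu_1,\dots,\nu_M,\kappa\ge0$, and put
\[
A(x)=\sum_{k=1}^M\frac{\nu_k}{|x-R_k|},\qquad
W(\bx)=\sum_{i<j}\frac{\kappa}{|x_i-x_j|},\qquad
V(\bx)=W(\bx)-\sum_{j=1}^NA(x_j).
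\]
Physically, $\kappa$ is the fine structure constant and $\nu_k/\kappa$ is the charge of the $k$th nucleus. With the Dirac matrices $\alpha_0,\dots,\alpha_3$, let
\[
T=\sqrt{m^2-\Delta},\qquad D=-i\sum_{a=1}^3\alpha_a\partial_a+m\alpha_0,\qquad
\Lambda=\tfrac12(1+T^{-1}D),\qquad \bL=\Lambda_1\cdots\Lambda_N .
\]
The mass is $m=1$, except in Sections~\ref{sec:ext} and~\ref{sec:tang}, where we rescale. The two models are
\begin{align*}
\text{(C)}\qquad&\Ha=\sum_jT_j+V,&&\max_k\nu_k\le 2/\pi,\\
\text{(BR)}\qquad&\Ha=\sum_jT_j+\bL V\bL,&&\max_k\nu_k<\nu_*:=\frac{2}{\pi/2+2/\pi},\qquad q=4.
\end{align*}
In case (BR), $\Ha$ commutes with the projection $\bL$. Its restriction to the range of $\bL$, where $T_j=D_j$, is the Brown--Ravenhall operator. The two thresholds are the sharp constants in the inequalities
\begin{equation}\label{eq:kato}
\frac{2}{\pi|x|}\le\sqrt{-\Delta},\qquad \Lambda\frac{\nu_*}{|x|}\Lambda\le T+C
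\end{equation}
of Kato and Herbst \cite{Her77} and of Evans, Perry, and Siedentop \cite{EPS96}. The following consequence is known (cf.\ \cite{DL83}); Appendix~\ref{app:A} recalls the argument.

\begin{lemma}\label{lem:lower}
There are $c_0,C_0>0$ such that $T-A\ge-C_0$ in case (C), and $\Ha\ge c_0\sum_jT_j-C_0$ in case (BR).
\end{lemma}

We take the Friedrichs extension of $\Ha$ from $C_c^\infty(\R^{3N})$ and denote its form domain by $Q$, with antidual $Q'$. By \eqref{eq:kato}, $H^{1/2}(\R^{3N})$ is a dense subspace of $Q$. It equals $Q$ in case (BR), but need not do so in case (C) at critical charge. Throughout, $\psi$ satisfies
\begin{equation}\label{eq:eig}
\psi\in Q,\qquad \|\psi\|=1,\qquad \ip u{\Ha\psi}=E\ip u\psi\quad\forall u\in Q .
\end{equation}
Since $\Ha$ commutes with permutations of the electrons, this includes the fermionic eigenfunctions. The density is
\[
\rho=\sum_{j=1}^N\rho_j,\qquad \rho_j(x_j)=\int|\psi(\bx)|^2\,d\hat\bx_j .
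\]
For $1\le n\le N$, the $n$-particle density is obtained from $|\psi(\bx)|^2$ by integrating out $N-n$ electrons. The $n$-particle density matrix is the corresponding partial trace of $\psi(\bx)\otimes\overline{\psi(\bx')}$.

\subsection{The Caffarelli--Silvestre extension}

Write points of $\R^4_+$ as $(x,y)$ with $x\in\R^3$, $y>0$. For $u\in H^{1/2}(\R^3)$ and $U,U'\in H^1(\R^4_+)$ set
\[
(\Ex u)(\cdot,y)=e^{-yT}u,\qquad
b(U,U')=\int_{\R^4_+}\nabla\overline U\cdot\nabla U'+m^2\,\overline UU'\,dx\,dy .
\]
The function $\Ex u$ solves $(m^2-\Delta_{x,y})\Ex u=0$ and has Neumann data $Tu$. Hence, for every $U\in H^1(\R^4_+)$ with trace $u$,
\begin{equation}\label{eq:dtn}
\ip u{Tu'}=b(U,\Ex u'),\qquad \ip u{Tu}\le b(U,U).
\end{equation}
In particular, $\Ex u$ is the unique extension of $u$ that is $b$-orthogonal to $H^1_0(\R^4_+)$. By subordination, the kernel of $e^{-yT}$ is nonnegative and bounded by the Poisson kernel $\mathsf p_y$. Jensen's inequality gives
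\begin{equation}\label{eq:poisson}
|\Ex u(\cdot,y)|^2\le\mathsf p_y*|u|^2,\qquad \mathsf p_y(x)=\frac{y}{\pi^2(y^2+|x|^2)^2}.
\end{equation}

\subsection{Main result: weighted analytic regularity of eigenfunctions and densities}

Let $d(x)=\min\{1,|x-R_1|,\dots,|x-R_M|\}$. We let the index $0$ stand for the nuclei and define, for $1\le i,j\le N$,
\[
r_{0j}(\bx)=r_{j0}(\bx)=d(x_j),\qquad r_{ij}(\bx)=|x_i-x_j|,\qquad r_\Sigma=\min_{0\le i<j\le N}r_{ij}.
\]
The collision set is $\Sigma=\{r_\Sigma=0\}$. At a point $\bx\notin\Sigma$ we measure directions $\bxi=(\xi_1,\dots,\xi_N)\in\R^{3N}$ by
\[
|\bxi|_\bx=\max_{0\le i<j\le N}\frac{|\xi_i-\xi_j|}{r_{ij}(\bx)},\qquad \xi_0:=0 .
\]
Finally, in case (C), let $\sigma_k\in[0,1]$ be the solution of $(1-\sigma_k)\tan(\pi\sigma_k/2)=\nu_k$, where the left-hand side is read as $2/\pi$ at $\sigma_k=1$.

\begin{theorem}\label{thm:main}
Let $\Ha$ be given by (C) or (BR), and let $\psi$ satisfy \eqref{eq:eig}. There is $\gamma>0$, depending only on $\Ha$ and $E$, such that the following holds.
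\begin{enumerate}[(i)]
\item $\psi$ is real analytic in $\R^{3N}\setminus\Sigma$. For all $\bx\notin\Sigma$, $p\in\N_0$, and $\bxi^1,\dots,\bxi^p\in\R^{3N}$,
\begin{equation}\label{eq:main-psi}
|\partial_{\bxi^1}\cdots\partial_{\bxi^p}\psi(\bx)|\le\gamma^{p+1}p!\;r_\Sigma(\bx)^{-3N/2}\prod_{l=1}^p|\bxi^l|_\bx .
\end{equation}
\item $\rho$ is real analytic in $\R^3\setminus\{R_1,\dots,R_M\}$. For all $x$ in this set and $\beta\in\N_0^3$ with $|\beta|=p$,
\begin{equation}\label{eq:main-rho}
|\partial^\beta\rho(x)|\le\gamma^{p+1}p!\;d(x)^{-p}\cdot
\begin{cases}(\mathsf p_{d(x)}*\rho)(x)&\text{in case (C)},\\ d(x)^{-2}&\text{in case (BR)}.\end{cases}
\end{equation}
\item In case (C), for $0<|x-R_k|<1/\gamma$ and $|\beta|=p$,
\begin{equation}\label{eq:main-sharp}
|\partial^\beta\rho(x)|\le\gamma^{p+1}p!\;|x-R_k|^{-2\sigma_k-p}.
\end{equation}
\item The $n$-particle density and the $n$-particle density matrix are real analytic wherever their $n$, respectively $2n$, arguments differ from one another and from the nuclei.
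\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:main}
\begin{enumerate}[(i)]
\item For a nonempty cluster $P\subset\{1,\dots,N\}$ and a unit vector $e\in\R^3$, put
\[
\partial_{P,e}=\sum_{j\in P}e\cdot\nabla_j,\qquad r_P=\min\{r_{ij}: j\in P,\ i\in\{0,\dots,N\}\setminus P\}.
\]
In \eqref{eq:main-psi}, each derivative $\partial_{P,e}$ costs a factor $1/r_P$, however close the electrons within $P$ are to one another. Different clusters may be mixed, and each keeps its own weight. This is the counterpart of the vertex-edge estimates of \cite{FMMS22}.
\item The exponent in \eqref{eq:main-sharp} is optimal. For $N=M=1$ and $\nu_1>0$, the ground state is comparable to $|x-R_1|^{-\sigma_1}$ near the nucleus, by the two-sided heat kernel bounds of \cite{JKS24}. A better exponent for some order $p$ would contradict this after $p$ integrations along a ray.
\end{enumerate}
\end{remark}

\begin{corollary}\label{cor:HK}
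In both models, $\psi\ne0$ almost everywhere. In case (C), let $\psi$ be a fermionic ground state and let $\phi\in L^\infty(\R^3)$ be real. If $\Ha+\sum_j\phi(x_j)$ has a fermionic ground state with the same density as $\psi$, then $\phi$ is constant.
\end{corollary}

\begin{proof}
The set $\R^{3N}\setminus\Sigma$ is connected, so the first claim follows from Theorem~\ref{thm:main}(i). For the second we argue as in \cite{HK64}. The two states give $\sum_j\phi(x_j)$ the same expectation, so $\psi$ also minimizes the perturbed energy. Subtracting the two eigenvalue equations gives $(\sum_j\phi(x_j)-c)\psi=0$ for a constant $c$. Thus $\sum_j\phi(x_j)=c$ almost everywhere, and $\phi=c/N$.
\end{proof}

\section{Local estimates for the extension problem}\label{sec:ext}

Fix $r\in(0,1]$. The unitary dilation $u\mapsto r^{3N/2}u(r\,\cdot)$ turns $r\Ha$ into a Hamiltonian of the same type, with mass $m=r$ and nuclei $R_k/r$. It turns $\psi$ into an eigenfunction with eigenvalue $rE$. We may assume $C_0\ge|E|$. This bound and Lemma~\ref{lem:lower} persist under the dilation, with the same constants.

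\emph{In Sections~\ref{sec:ext} and~\ref{sec:tang}, all symbols refer to the dilated problem, and all constants are independent of $r$.} We set
\[
\mu=(N+1)C_0+1,\qquad K=\Ha-E+\mu,\qquad \|u\|_Q^2=\ip u{Ku}.
\]
Then $K\ge1$, the map $K:Q\to Q'$ is an isometric isomorphism, and $K\psi=\mu\psi$. Since $W\ge0$, Lemma~\ref{lem:lower} gives
\begin{equation}\label{eq:K}
K-T_j\ge-A(x_j)\quad\text{in case (C)},\qquad K\ge c_0\sum_jT_j\quad\text{in case (BR)}.
\end{equation}

\subsection{The local energy}

Let $Z\subset\R^3$ be a nonempty set of at most $N$ points, each at distance at least $4$ from all nuclei. No constant below depends on $Z$. Put
\[
O_t=\{x:\dist(x,Z)<t\},\qquad \Cy_t=O_t\times(0,t).
\]
Note that $A\lesssim1$ on $O_3$. Choose smooth functions $\chi,\eta,\tilde\eta:\R^3\times[0,\infty)\to[0,1]$ with gradients $\lesssim1$ such that
\[
\chi=1\text{ on }\Cy_1,\quad \supp\chi\subset\overline{\Cy_2},\qquad
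\eta=1\text{ on }\Cy_2,\quad \supp\eta\subset\overline{\Cy_3},\qquad \eta^2+\tilde\eta^2=1 .
\]
Their traces at $y=0$ are denoted by $\chi^0,\eta^0,\tilde\eta^0$. The local energy of $u\in H^{1/2}(\R^3)$ is measured by
\[
[u]=\|\Ex u\|_{H^1(\Cy_2)} .
\]

\begin{lemma}\label{lem:loc}
Let $u,u'\in H^{1/2}(\R^3)$.
\begin{enumerate}[(i)]
\item $\|U\|_{H^1(\Cy_2)}^2\lesssim b(U,U)$ for all $U\in H^1(\R^4_+)$. In particular, $[u]\lesssim\|T^{1/2}u\|$.
\item $\int_{O_1}(1+|x-z|^{-1})|u|^2\,dx\lesssim[u]^2$, uniformly in $z\in\R^3$.
\item If $Y=a\cdot\nabla+a_0$ has matrix coefficients with compact support in $O_1$, then
\[
|\ip u{Yu'}|\lesssim(\|a\|_{W^{1,\infty}}+\|a_0\|_{L^\infty})\,[u]\,[u'].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the Sobolev inequality $\|U\|_{L^4(\R^4_+)}\lesssim\|\nabla U\|$ and $|\Cy_2|\lesssim1$. The trace theorem, applied to $\chi\Ex u$, gives $\|\chi^0u\|_{H^{1/2}}\lesssim[u]$. Together with \eqref{eq:kato}, this proves (ii). For (iii), note that $Y=\chi^0Y\chi^0$. The operator $Y$ maps $H^1$ to $L^2$ and $L^2$ to $H^{-1}$ with the stated bound, and hence $H^{1/2}$ to $H^{-1/2}$.
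\end{proof}

For $u\in H^{1/2}(\R^{3N})$, let $[u]_j^2$ be the integral over $\hat\bx_j$ of the squared seminorm $[\cdot]^2$ taken in the variable $x_j$. Define
\begin{equation}\label{eq:N}
\Nn(u)^2=\sum_j[u]_j^2\quad\text{in case (C)},\qquad
\Nn(u)^2=\sum_j\|T_j^{1/2}u\|^2\quad\text{in case (BR)}.
\end{equation}
In both cases $[u]_j\lesssim\Nn(u)$.

\subsection{A Caccioppoli inequality}

At critical charge the form of $\Ha$ does not control the kinetic energy. It does control the local energy away from the nuclei.

\begin{lemma}[Caccioppoli inequality]\label{lem:cacc}
In both cases $\Nn(u)\lesssim\|u\|_Q$, so that $\Nn$ extends continuously to $Q$. In case (C),
\begin{equation}\label{eq:cacc}
\Nn(\psi)^2\lesssim\int_{\R^3}\frac{\rho(x)}{(1+\dist(x,Z))^4}\,dx .
\end{equation}
\end{lemma}

\begin{proof}
In case (BR) the claim is \eqref{eq:K}. In case (C), fix $j$, let $u\in H^{1/2}(\R^{3N})$, and put $U=\Ex_ju$. The cut-off functions act in $(x_j,y)$, and all integrals include the variables $\hat\bx_j$. We have $\|U\|^2_{L^2(\Cy_3)}\le3\|u\|^2$ and, by \eqref{eq:K},
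\begin{equation}\label{eq:c1}
[u]_j^2\le b(\eta U,\eta U)+\|U\|^2_{L^2(\Cy_3)},\qquad
\ip{\eta^0u}{(K-T_j)\eta^0u}\ge-C\|\eta^0u\|^2 .
\end{equation}

\textbf{Step 1} (Localization). Since $\eta^2+\tilde\eta^2=1$,
\[
b(\eta U,\eta U)+b(\tilde\eta U,\tilde\eta U)=b(U,U)+\int(|\nabla\eta|^2+|\nabla\tilde\eta|^2)|U|^2\le\ip u{T_ju}+C\|u\|^2 .
\]
Functions of $x_j$ commute with $K-T_j$. Adding $\ip u{(K-T_j)u}$ and applying \eqref{eq:dtn} to $\tilde\eta U$, we obtain
\[
b(\eta U,\eta U)+\ip{\eta^0u}{(K-T_j)\eta^0u}+\|\tilde\eta^0u\|_Q^2\le\|u\|_Q^2+C\|u\|^2 .
\]
With \eqref{eq:c1}, this gives $[u]_j\lesssim\|u\|_Q$. With \eqref{eq:dtn} for $\eta U$, it gives $\|\eta^0u\|_Q\lesssim\|u\|_Q$. Thus multiplication by $\eta^0$ is bounded on $Q$.

\textbf{Step 2} (Testing the equation). By \eqref{eq:dtn},
\[
\operatorname{Re}\ip{(\eta^0)^2u}{T_ju}=\operatorname{Re}b(\eta^2U,U)=b(\eta U,\eta U)-\int|\nabla\eta|^2|U|^2 .
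\]
Therefore \eqref{eq:c1} yields
\[
[u]_j^2\le\operatorname{Re}\ip{(\eta^0)^2u}{Ku}+C\|\eta^0u\|^2+C\|\Ex_ju\|^2_{L^2(\Cy_3)} .
\]
By Step~1, every term is continuous on $Q$, so we may take $u=\psi$. The first term on the right is then $\mu\|\eta^0\psi\|^2$. By \eqref{eq:poisson}, the last norm is at most
\[
\int\rho_j(x')\int_0^3\int_{O_3}\mathsf p_y(x-x')\,dx\,dy\,dx'\lesssim\int\frac{\rho_j(x')}{(1+\dist(x',Z))^4}\,dx' .
\]
The same bound holds for $\|\eta^0\psi\|^2$. Summation over $j$ gives \eqref{eq:cacc}.
\end{proof}

\section{Tangential regularity}\label{sec:tang}

Fix a unit vector $e\in\R^3$ and a field $v\in C_c^\infty(O_1;\R^3)$ with $v=e$ on $O_{1/2}$ and $\|v\|_{C^2}\lesssim1$. Below, $\tau$ ranges over a complex disc $|\tau|<\tau_0$. Its radius is reduced finitely many times, independently of $r$, $Z$, and $e$. Let $\Phi_\tau(x)=x+\tau v(x)$, with Jacobian matrix $\Phi'_\tau$ and determinant $J_\tau$. For real $\tau$, the map $\Phi_\tau$ is a diffeomorphism that fixes the nuclei, and
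\[
S_\tau u=J_\tau^{1/2}\,u\circ\Phi_\tau,\qquad \bS_\tau=S_\tau\otimes\dots\otimes S_\tau
\]
are unitary operators on $L^2$ and automorphisms of $H^{\pm1/2}$. On smooth functions, the chain rule gives
\begin{equation}\label{eq:gen}
\partial_\tau\bS_\tau=\bX_\tau\bS_\tau,\qquad \bX_\tau=\sum_jX_{\tau,j},\qquad
X_\tau=w_\tau\cdot\nabla+\tfrac12\operatorname{div}w_\tau,\qquad w_\tau=(\Phi_\tau')^{-1}v .
\end{equation}
The coefficients of $X_\tau$ are defined and holomorphic for complex $\tau$ as well.

\subsection{The deformed Hamiltonian}

The extension turns the deformation of $T$ into a compactly supported perturbation of a differential operator.

\begin{lemma}\label{lem:T}
There is a holomorphic family $T_\tau:H^{1/2}(\R^3)\to H^{-1/2}(\R^3)$ such that $T_\tau=S_\tau TS_\tau^{-1}$ for real $\tau$ and
\begin{equation}\label{eq:T}
|\ip u{(T_\tau-T)u'}|\lesssim|\tau|\,[u]\,[u'] .
\end{equation}
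\end{lemma}

\begin{proof}
\textbf{Step 1} (Deformation of the half-space). Fix $\zeta\in C_c^\infty([0,1))$ with $\zeta(0)=1$. Let $\Psi_\tau(x,y)=(x+\tau\zeta(y)v(x),y)$ and $I_\tau=\det\Psi_\tau'$, and define
\[
b_\tau(U,U')=\int_{\R^4_+}I_\tau\,\big((\Psi_\tau')^{-\top}\nabla(I_\tau^{-1/2}\overline U)\big)\cdot\big((\Psi_\tau')^{-\top}\nabla(I_\tau^{-1/2}U')\big)+m^2\,\overline UU' ,
\]
where the dot product is bilinear. The coefficients are holomorphic in $\tau$. They differ from those of $b$ by $O(|\tau|)$, and only on $\Cy_1$. Hence
\begin{equation}\label{eq:btau}
|(b_\tau-b)(U,U')|\lesssim|\tau|\,\|U\|_{H^1(\Cy_1)}\|U'\|_{H^1(\Cy_1)} .
\end{equation}
For real $\tau$, a change of variables shows that $b_\tau(U,U')=b(\widehat S_\tau^{-1}U,\widehat S_\tau^{-1}U')$, where $\widehat S_\tau U=I_\tau^{1/2}U\circ\Psi_\tau$.

\textbf{Step 2} (The deformed extension). By \eqref{eq:btau} and Lemma~\ref{lem:loc}(i), $|(b_\tau-b)(U,U')|\le\frac12b(U,U)^{1/2}b(U',U')^{1/2}$ if $\tau_0$ is small. So there is a unique $G_\tau\in H^1_0(\R^4_+)$ with
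\[
b_\tau(G,G_\tau)=-(b_\tau-b)(G,\Ex u')\qquad\forall G\in H^1_0(\R^4_+).
\]
It is given by a Neumann series, is holomorphic in $\tau$, and satisfies $b(G_\tau,G_\tau)^{1/2}\lesssim|\tau|[u']$. Define
\[
\ip u{T_\tau u'}=b_\tau(\Ex u,\Ex u'+G_\tau).
\]
Since $b(\Ex u,G_\tau)=0$, we have $\ip u{(T_\tau-T)u'}=(b_\tau-b)(\Ex u,\Ex u'+G_\tau)$. Now \eqref{eq:T} follows from \eqref{eq:btau} and Lemma~\ref{lem:loc}(i).

\textbf{Step 3} (Real $\tau$). The function $\Ex u'+G_\tau$ is $b_\tau$-orthogonal to $H^1_0$. Thus $\widehat S_\tau^{-1}(\Ex u'+G_\tau)$ is $b$-orthogonal to $H^1_0$. Its trace is $S_\tau^{-1}u'$, so it equals $\Ex S_\tau^{-1}u'$. By \eqref{eq:dtn}, $\ip u{T_\tau u'}=\ip{S_\tau^{-1}u}{TS_\tau^{-1}u'}$.
\end{proof}

For the projection $\Lambda$ we use the spaces $H_m^{\pm1/2}$, which are $H^{\pm1/2}(\R^3)$ with the norms $\|T^{\pm1/2}u\|$.

\begin{lemma}\label{lem:Lambda}
There is a holomorphic family $\Lambda_\tau$ of operators, with norms $\lesssim1$ on both $L^2(\R^3)$ and $H_m^{1/2}$, such that $\Lambda_\tau=S_\tau\Lambda S_\tau^{-1}$ for real $\tau$.
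\end{lemma}

\begin{proof}
The operators $T$ and $D$ are isometries from $H_m^{1/2}$ onto $H_m^{-1/2}$. For real $\tau$,
\[
D_\tau:=S_\tau DS_\tau^{-1}=-i\sum_a\alpha_a\Big((\Phi'_\tau)^{-\top}\big(\nabla-\tfrac12J_\tau^{-1}\nabla J_\tau\big)\Big)_a+m\alpha_0 ,
\]
and the right-hand side is holomorphic in $\tau$. By Lemmas~\ref{lem:loc} and~\ref{lem:T}, both $D_\tau-D$ and $T_\tau-T$ have norm $\lesssim|\tau|$ from $H_m^{1/2}$ to $H_m^{-1/2}$. Hence $T_\tau$ is invertible, and the families
\[
\tfrac12(1+T_\tau^{-1}D_\tau)\ \text{ on }H_m^{1/2},\qquad \tfrac12(1+D_\tau T_\tau^{-1})\ \text{ on }H_m^{-1/2}
\]
are holomorphic with norms $\lesssim1$. For real $\tau$, both equal $S_\tau\Lambda S_\tau^{-1}$, because $T$ and $D$ commute. By the identity theorem, they agree on $H_m^{1/2}$ for all $\tau$. Interpolation gives the bound on $L^2$, with a constant independent of $m$. Holomorphy on $L^2$ follows from this bound and weak holomorphy on a dense subspace.
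\end{proof}

\begin{lemma}\label{lem:H}
There is a holomorphic family $\Ha_\tau:Q\to Q'$, and $\bX_\tau$ extends to a holomorphic family $Q\to Q'$, such that
\begin{equation}\label{eq:H}
|\ip u{(\Ha_\tau-\Ha)u'}|\lesssim|\tau|\,\Nn(u)\Nn(u'),\qquad
|\ip u{\bX_\tau u'}|\lesssim\Nn(u)\Nn(u').
\end{equation}
For real $\tau$, $\bS_\tau$ is an automorphism of $Q$ and $\ip u{\Ha_\tau u'}=\ip{\bS_\tau^{-1}u}{\Ha\bS_\tau^{-1}u'}$.
\end{lemma}

\begin{proof}
We first take $u,u'\in H^{1/2}(\R^{3N})$. The bound for $\bX_\tau$ is Lemma~\ref{lem:loc}(iii), integrated over the other variables.

For real $\tau$, $V_\tau:=\bS_\tau V\bS_\tau^{-1}$ is multiplication by $V(\Phi_\tau(x_1),\dots,\Phi_\tau(x_N))$. Each of its terms is a multiple of $((z+\tau w)\cdot(z+\tau w))^{-1/2}$, where
\[
(z,w)=(x_j-R_k,\,v(x_j))\qquad\text{or}\qquad(z,w)=(x_i-x_j,\,v(x_i)-v(x_j)).
\]
In either case $|w|\lesssim|z|$; this is where tangency is used. So the terms are holomorphic in $\tau$ and differ from $|z|^{-1}$ by $O(|\tau||w||z|^{-2})$. Since $v$ vanishes outside $O_1$,
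\begin{equation}\label{eq:V}
|V_\tau-V|\lesssim|\tau|\sum_j\mathbf 1_{O_1}(x_j)\Big(1+\sum_{i\ne j}|x_i-x_j|^{-1}\Big).
\end{equation}

In case (C), set $\Ha_\tau=\sum_jT_{\tau,j}+V_\tau$. Then \eqref{eq:H} follows from \eqref{eq:T}, \eqref{eq:V}, and Lemma~\ref{lem:loc}(ii).

In case (BR), let $\bL_\tau=\Lambda_{\tau,1}\cdots\Lambda_{\tau,N}$ and set
\[
\ip u{\Ha_\tau u'}=\sum_j\ip u{T_{\tau,j}u'}+\ip{\bL_{\bar\tau}u}{V_\tau\bL_\tau u'} .
\]
This is holomorphic in $\tau$. Lemma~\ref{lem:Lambda} gives $\Nn(\bL_\tau u)\lesssim\Nn(u)$. By \eqref{eq:kato}, \eqref{eq:T}, and \eqref{eq:V}, the expression is therefore bounded by $C\Nn(u)\Nn(u')$. The Schwarz lemma yields \eqref{eq:H}.

In both cases, the identity for real $\tau$ holds on $H^{1/2}$ by construction. By Lemma~\ref{lem:cacc} and density, the forms and \eqref{eq:H} extend to $Q$. After reducing $\tau_0$, we have
\begin{equation}\label{eq:half}
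\|\Ha_\tau-\Ha\|_{Q\to Q'}\le\tfrac12 .
\end{equation}
Thus $\frac12\|u\|_Q^2\le\|\bS_\tau^{-1}u\|_Q^2\le\frac32\|u\|_Q^2$ on $H^{1/2}$ for real $\tau$, and the last assertion follows by density.
\end{proof}

\subsection{Bootstrapping}

\begin{proposition}[High order tangential estimate]\label{prop:boot}
There are $\gamma\ge1$, independent of $r$, $Z$, and $e$, and functions $\psi_p\in Q$ with $\psi_0=\psi$, such that for real $|\tau|<1/\gamma$
\begin{equation}\label{eq:series}
\bS_\tau\psi=\sum_{p\ge0}\tau^p\psi_p,\qquad\text{where}\quad \|\psi_p\|_Q\le\gamma^p\Nn(\psi)\quad\text{for }p\ge1 .
\end{equation}
\end{proposition}

\begin{proof}
Let $K_\tau=\Ha_\tau-E+\mu$. By \eqref{eq:half}, $K_\tau^{-1}:Q'\to Q$ is holomorphic, with norm at most $2$. For real $\tau$, put $u(\tau)=\bS_\tau\psi$. Lemma~\ref{lem:H} and $K\psi=\mu\psi$ give
\begin{equation}\label{eq:fix}
u(\tau)=\mu K_\tau^{-1}u(\tau).
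\end{equation}

\textbf{Step 1} (One tangential derivative). The curve $u$ is continuous in $L^2\subset Q'$, and hence in $Q$ by \eqref{eq:fix}. For $\phi\in C_c^\infty(\R^{3N})$, \eqref{eq:gen} and the skew-symmetry of $\bX_\tau$ give
\[
\frac{d}{d\tau}\ip\phi{u(\tau)}=\frac{d}{d\tau}\ip{\bS_\tau^{-1}\phi}\psi=-\ip{\bX_\tau\phi}{u(\tau)}=\ip\phi{\bX_\tau u(\tau)} .
\]
The curve $\bX_\tau u(\tau)$ is continuous in $Q'$, and such $\phi$ are dense in $Q$. So $u$ is of class $C^1$ in $Q'$, with $\dot u=\bX_\tau u$. By \eqref{eq:fix} again, $u$ is of class $C^1$ in $Q$. Differentiating $K_\tau u=\mu u$, we find
\begin{equation}\label{eq:ode}
\dot u=\mathcal B(\tau)u,\qquad \mathcal B(\tau):=K_\tau^{-1}(\mu\bX_\tau-\partial_\tau\Ha_\tau).
\end{equation}
The operator $\mathcal B(\tau)$ is bounded on $Q$: the inverse $K_\tau^{-1}$ recovers the derivative lost by $\bX_\tau$.

\textbf{Step 2} (Iteration). The family $\mathcal B(\tau)=\sum_k\tau^k\mathcal B_k$ is holomorphic. By \eqref{eq:H}, Lemma~\ref{lem:cacc}, and Cauchy's estimates,
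\[
\|\mathcal B_kf\|_Q\lesssim(2/\tau_0)^k\Nn(f)\lesssim(2/\tau_0)^k\|f\|_Q .
\]
Define $\psi_0=\psi$ and $(p+1)\psi_{p+1}=\sum_{k=0}^p\mathcal B_k\psi_{p-k}$. With $a_0=\Nn(\psi)$ and $a_p=\|\psi_p\|_Q$ for $p\ge1$, we get
\[
(p+1)a_{p+1}\le C_1\sum_{k=0}^p(2/\tau_0)^ka_{p-k}.
\]
For $\gamma=\max\{1,C_1,2/\tau_0\}$, induction gives $a_p\le\gamma^pa_0$. The series in \eqref{eq:series} therefore converges in $Q$ for $|\tau|<1/\gamma$ and solves \eqref{eq:ode} with initial value $\psi$. By uniqueness for linear differential equations in a Banach space, it equals $u(\tau)$.
\end{proof}

\section{Weighted estimates}\label{sec:weighted}

We return to the original problem with $m=1$, and mark dilated functions by a superscript $(r)$. Proposition~\ref{prop:boot} controls derivatives in one direction at a time. Mixed derivatives are recovered by the following quantitative form of a theorem on separate analyticity \cite{Bro61}, proved in Appendix~\ref{app:B}.

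\begin{lemma}\label{lem:mixed}
Let $I=(-1,1)^n$, and suppose that the distributional derivatives of $f$ satisfy $\|\partial_i^pf\|_{L^1(I)}\le a\gamma^pp!$ for all $p\in\N_0$ and $1\le i\le n$. Then $f$ is real analytic in $\frac12I$, and $|\partial^\beta f|\le a\gamma_1^{|\beta|+1}|\beta|!$ there, with $\gamma_1$ depending only on $n$ and $\gamma$.
\end{lemma}

\subsection{Coverings}

We first read off a bound for cluster derivatives on balls. Recall the notation of Remark~\ref{rem:main}.

\begin{lemma}\label{lem:cluster}
For every cluster $P$, every unit vector $e$, and every $\bx$ with $r_P(\bx)>0$,
\[
\|\partial_{P,e}^p\psi\|_{L^2(B(\bx,r_P(\bx)/8))}\le\gamma^{p+1}p!\;r_P(\bx)^{-p}\qquad\forall p\in\N_0 .
\]
\end{lemma}

\begin{proof}
Take $r=r_P(\bx)/4$ and $Z=\{x_j/r:j\in P\}$. On the ball $B(\bx/r,1/2)$, the electrons in $P$ lie in $O_{1/2}$ and the others lie outside $O_3$. On this ball, $\bS_\tau\psi^{(r)}$ is therefore obtained by translating the electrons in $P$ by $\tau e$. Comparing Taylor coefficients in \eqref{eq:series}, we see that $\partial_{P,e}^p\psi^{(r)}=p!\,\psi_p$ there, in the sense of distributions. Since $\Nn(\psi^{(r)})\lesssim\|\psi^{(r)}\|_Q=\mu^{1/2}$, scaling back proves the claim.
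\end{proof}

Next we attach to each configuration a cell whose axes are cluster directions. Fix $\bx^0\notin\Sigma$. Give the complete graph on $\{0,\dots,N\}$ the edge lengths $r_{ij}(\bx^0)$, and choose a minimal spanning tree, rooted at $0$. For $1\le j\le N$, let $\pi(j)$ be the parent of $j$, and let $P_j$ consist of $j$ and its descendants. Put $l_j=r_{j\pi(j)}(\bx^0)$. With $c=1/(4N)$, define a linear map $\Xi$ of $\R^{3N}$ and a cell $\omega$ by
\[
(\Xi z)_i=c\sum_{j:\,i\in P_j}l_jz_j,\qquad \omega=\bx^0+\Xi\big((-1,1)^{3N}\big).
\]

\begin{lemma}\label{lem:cell}
\begin{enumerate}[(i)]
\item $\Xi$ is invertible, and $|\Xi^{-1}\bxi|\lesssim|\bxi|_{\bx^0}$.
\item $r_{P_j}\ge l_j/2\ge r_\Sigma(\bx^0)/2$ on $\omega$.
\item $\omega$ is covered by at most $C|\omega|\,r_\Sigma(\bx^0)^{-3N}$ open balls of radius $r_\Sigma(\bx^0)/16$ with centres in $\omega$.
\end{enumerate}
\end{lemma}

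\begin{proof}
If $\bxi=\Xi z$, then $cl_jz_j=\xi_j-\xi_{\pi(j)}$. This proves (i).

No edge leaving $P_j$ is shorter than $l_j$, since otherwise an exchange of edges would shorten the tree. Thus $l_j=r_{P_j}(\bx^0)$. For $i,k\in\{0,\dots,N\}$, the difference $\xi_i-\xi_k$ is a sum of terms $\pm cl_jz_j$ over those $j$ for which $P_j$ contains exactly one of $i,k$. For these $j$ we have $l_j\le r_{ik}(\bx^0)$. If $z\in(-1,1)^{3N}$, it follows that
\[
|\xi_i-\xi_k|\le\sqrt3\,cN\,r_{ik}(\bx^0)\le\tfrac12r_{ik}(\bx^0).
\]
As $d$ is $1$-Lipschitz, $r_{ik}\ge\frac12r_{ik}(\bx^0)$ on $\omega$. This proves (ii).

The map $\bxi\mapsto(\xi_j-\xi_{\pi(j)})_j$ preserves volume, and it and its inverse have norm $\lesssim1$. It takes $\omega-\bx^0$ to a box with sides $2cl_j\ge2c\,r_\Sigma(\bx^0)$. Subdividing this box into boxes whose sides are comparable to a small multiple of $r_\Sigma(\bx^0)$ gives (iii).
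\end{proof}

\subsection{The size of the density at a nucleus}

For part (iii) of the theorem we need a bound for $\rho$ itself. We use the following result of \cite[Thm.~1.1]{BGJP19}. Let $\nu=(1-\sigma)\tan(\pi\sigma/2)$ with $\sigma\in[0,1]$. Then the heat kernel of $\sqrt{-\Delta}-\nu/|x|$ on $\R^3$, defined by the Duhamel series, is bounded by a constant times
\[
g_t(x,x')=\Big(1+\frac t{|x|}\Big)^{\sigma}\Big(1+\frac t{|x'|}\Big)^{\sigma}\frac{t}{(t+|x-x'|)^4}.
\]
The series is monotone in the potential. Hence the same bound holds, uniformly in $n$, with $\min\{n,\nu/|x|\}$ in place of $\nu/|x|$.

\begin{lemma}\label{lem:size}
In case (C), $\rho(x)\lesssim|x-R_k|^{-2\sigma_k}$ for almost all $x$ near $R_k$.
\end{lemma}

\begin{proof}
We may take $R_k=0$, and we bound $\rho_1$; the other terms are treated alike. Write $\sigma=\sigma_k$ and $|u|_1(x)=\|u(x,\cdot)\|_{L^2(d\hat\bx_1)}$. Let $\varphi=\varphi_k(x_1)$, with the cut-off function $\varphi_k$ from Appendix~\ref{app:A}. Choose $a\in(0,1)$ with $\varphi_k=1$ on $B(0,3a)$.

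\textbf{Step 1} (Localization). Let $\widetilde\Ha$ be obtained from $\Ha$ by switching off, for $x_1\notin\supp\varphi_k$, the attraction between electron $1$ and the nuclei other than $R_k$. What remains of this attraction is bounded. We again take the Friedrichs extension. By \eqref{eq:ims}, multiplication by $\varphi$ is bounded on $Q$. The two operators agree on $\varphi\,C_c^\infty$. Approximating $\psi$ in $Q$ by test functions, we see that $\varphi\psi$ lies in the form domain of $\widetilde\Ha$ and that
\[
(\widetilde\Ha-E)\varphi\psi=F:=(T_1\varphi-\varphi T_1)\psi,\qquad\|F\|\lesssim1 .
\]
Off the diagonal, the kernel of $T$ is $O(|x-x'|^{-4})$. Hence $|F|_1\lesssim1$ on $B(0,2a)$. Duhamel's formula reads
\begin{equation}\label{eq:duh}
\varphi\psi=e^{-(\widetilde\Ha-E)}\varphi\psi+\int_0^1e^{-t(\widetilde\Ha-E)}F\,dt .
\end{equation}

\textbf{Step 2} (Domination). We claim that, for $0<t\le1$ and $u\in L^2$,
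\begin{equation}\label{eq:dom}
|e^{-t\widetilde\Ha}u|_1(x)\lesssim\int g_t(x,x')\,|u|_1(x')\,dx'\qquad\text{for almost all }x .
\end{equation}
Truncate every nuclear Coulomb term at height $n$. Split the resulting operator into the one-electron operator for $x_1$ and the rest. By Lemma~\ref{lem:lower} and $W\ge0$, the rest is a direct integral over $x_1$ of operators $\ge-NC_0$. Its semigroup therefore increases $|\cdot|_1$ at most by the factor $e^{NC_0t}$. The semigroup of the one-electron operator has a nonnegative kernel. This kernel is $\lesssim g_t$, because the kernel of $e^{-tT}$ is bounded by $\mathsf p_t$. The Trotter formula for form sums \cite{Kat78} gives \eqref{eq:dom} for the truncated operators, uniformly in $n$. Their forms decrease to the form of $\widetilde\Ha$ on $H^{1/2}$, which is closable. By monotone convergence of forms \cite{Sim78}, the semigroups converge strongly to $e^{-t\widetilde\Ha}$, and \eqref{eq:dom} follows.

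\textbf{Step 3} (Conclusion). For $|x|<a$ and $0<t\le1$, the quantities
\[
\|g_1(x,\cdot)\|_{L^2(\R^3)},\qquad \|g_t(x,\cdot)\|_{L^1(\R^3)},\qquad \|g_t(x,\cdot)\|_{L^2(\{|x'|>2a\})}
\]
are all $\lesssim|x|^{-\sigma}$, since $\sigma\le1$. Insert \eqref{eq:dom} into \eqref{eq:duh}. We use the first quantity for $\varphi\psi$, the second for $F$ on $B(0,2a)$, and the third for the rest of $F$. This gives $\rho_1(x)^{1/2}\lesssim|x|^{-\sigma}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph{Proof of (i).}
Fix $\bx^0\notin\Sigma$ and let $f(z)=\psi(\bx^0+\Xi z)$. Differentiation of $f$ with respect to a component of $z_j$ corresponds to $cl_j\partial_{P_j,e}$, with a coordinate vector $e$. By Lemma~\ref{lem:cell}(ii), Lemma~\ref{lem:cluster} applies on each ball of the covering in Lemma~\ref{lem:cell}(iii). Summing over the balls, we obtain
\[
|\omega|^{-1/2}\,\|(l_j\partial_{P_j,e})^p\psi\|_{L^2(\omega)}\le r_\Sigma(\bx^0)^{-3N/2}\gamma^{p+1}p! .
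\]
Thus $f$ satisfies the hypothesis of Lemma~\ref{lem:mixed} with $a\lesssim r_\Sigma(\bx^0)^{-3N/2}$. So $\psi$ is analytic near $\bx^0$, and $|\partial^\beta f(0)|\le r_\Sigma(\bx^0)^{-3N/2}\gamma^{|\beta|+1}|\beta|!$. The chain rule and Lemma~\ref{lem:cell}(i) give \eqref{eq:main-psi}.

\paragraph{Proof of (ii).}
Let $x^0$ differ from the nuclei. Take $r=d(x^0)/4$ and $Z=\{x^0/r\}$, and put $B=O_{1/2}$. The dilated density is $\rho^{(r)}=r^3\rho(r\,\cdot)$. The deformation translates $B$ and is unitary in the integrated variables. Hence, for real $\tau$ and $x\in B$,
\[
\rho^{(r)}(x+\tau e)=\sum_j\int|\bS_\tau\psi^{(r)}|^2\Big|_{x_j=x}\,d\hat\bx_j .
\]
We have $\|\mathbf 1_B(x_j)\psi_p\|\lesssim\gamma^p\Nn(\psi^{(r)})$ for all $p\ge0$. For $p\ge1$ this is \eqref{eq:series}, and for $p=0$ it is Lemma~\ref{lem:loc}(ii). Multiplying out the series gives
\[
\|(e\cdot\nabla)^p\rho^{(r)}\|_{L^1(B)}\lesssim(p+1)\,p!\,\gamma^p\,\Nn(\psi^{(r)})^2 .
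\]
Lemma~\ref{lem:mixed}, applied on a cube inside $B$, shows that $\rho$ is analytic near $x^0$ and that
\[
|\partial^\beta\rho(x^0)|\le\gamma^{p+1}p!\;r^{-3-p}\,\Nn(\psi^{(r)})^2,\qquad p=|\beta| .
\]
In case (C), \eqref{eq:cacc} yields
\[
\Nn(\psi^{(r)})^2\lesssim\int\frac{r^4\rho(x)}{(r+|x-x^0|)^4}\,dx\lesssim r^3\,(\mathsf p_{d(x^0)}*\rho)(x^0).
\]
In case (BR), scaling and Lemma~\ref{lem:lower} yield $\Nn(\psi^{(r)})^2=r\sum_j\|T_j^{1/2}\psi\|^2\lesssim r$. This proves \eqref{eq:main-rho}.

\paragraph{Proof of (iii).}
Take $R_k=0$. For $x$ near $0$ we have $d(x)=|x|$ and $\mathsf p_{|x|}(x-x')\lesssim\mathsf p_{|x|}(x')$. By Lemma~\ref{lem:size}, $2\sigma_k<3$, and $\int\rho=N$,
\[
(\mathsf p_{|x|}*\rho)(x)\lesssim\int\mathsf p_{|x|}(x')\,|x'|^{-2\sigma_k}\,dx'+|x|\lesssim|x|^{-2\sigma_k}.
\]
Now \eqref{eq:main-sharp} follows from \eqref{eq:main-rho}.

\paragraph{Proof of (iv).}
Choose $r\le1$ so that the given arguments are at distance at least $4r$ from one another and from the nuclei. Let $Z$ consist of one of them, divided by $r$. Near the given point, the deformation translates this argument, fixes the others, and is unitary in the integrated variables. As in (ii), the series \eqref{eq:series} gives local $L^1$-bounds $\gamma^{p+1}p!$ for the $p$th derivative of the dilated function in each coordinate direction of this argument. We do this for each argument in turn and apply Lemma~\ref{lem:mixed}. \qed

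\section{Conclusions}\label{sec:concl}

Eigenfunctions of the Chandrasekhar and Brown--Ravenhall Hamiltonians are analytic off the collision set, with a radius of analyticity in each cluster direction that is at least proportional to the separation $r_P$ of that cluster. Their densities are analytic off the nuclei. In the Chandrasekhar model this holds for the whole range of charges in which the operator is bounded below, and all derivatives of the density obey bounds with the optimal power of the distance to a nucleus.

Several points are not settled here. The prefactor $r_\Sigma^{-3N/2}$ in \eqref{eq:main-psi} and the prefactor $d^{-2}$ in \eqref{eq:main-rho} are not claimed to be optimal. The endpoint $\nu_k=\nu_*$ of the Brown--Ravenhall model is excluded, because we estimate the deformed projections by the global kinetic energy. Models whose projections depend on the external field would need a version of Lemma~\ref{lem:Lambda} for the Dirac operator with Coulomb potential.

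\appendix

\section{Proof of Lemma~\ref{lem:lower}}\label{app:A}

Choose smooth real functions $\varphi_0,\dots,\varphi_M$ on $\R^3$ with $\sum_k\varphi_k^2=1$ such that, for $k\ge1$, $\varphi_k$ has compact support and equals one near $R_k$. Then
\[
A\le\sum_{k\ge1}\frac{\nu_k\varphi_k^2}{|x-R_k|}+C .
\]
The operators $T$ and $\Lambda$ are pseudodifferential of orders $1$ and $0$. So their commutators with $\varphi_k$ map $L^2$ to $L^2$ and $L^2$ to $H^1$, respectively. In particular,
\begin{equation}\label{eq:ims}
\sum_{k=0}^M\ip{\varphi_ku}{T\varphi_ku}\le\ip u{Tu}+C\|u\|^2 .
\end{equation}
In case (C), the claim follows from \eqref{eq:ims} and the first inequality in \eqref{eq:kato}.

In case (BR), we commute $\varphi_k$ with $\Lambda$ and use both inequalities in \eqref{eq:kato} to get
\[
\big\||x-R_k|^{-1/2}\varphi_k\Lambda u\big\|\le\nu_*^{-1/2}\|T^{1/2}\varphi_ku\|+C\|u\| .
\]
Together with \eqref{eq:ims}, this gives $\Lambda A\Lambda\le\theta T+C$ for some $\theta<1$. The projections $\Lambda_i$ with $i\ne j$ commute with $\Lambda_jA(x_j)\Lambda_j\ge0$. Hence $\bL A(x_j)\bL\le\theta T_j+C$. Since $W\ge0$, the claim holds with $c_0=1-\theta$. \qed

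\section{Proof of Lemma~\ref{lem:mixed}}\label{app:B}

Here constants depend only on $n$ and $\gamma$. Given $\beta$, let $k=|\beta|+n+1$. By \cite[Thm.~1.4.2]{Hor90}, there is $\chi_k\in C_c^\infty(I)$ with $\chi_k=1$ on $\frac12I$ and $|\partial^\alpha\chi_k|\le(Ck)^{|\alpha|}$ for $|\alpha|\le k$. The Leibniz rule and $j!\le k^j$ give
\[
\|\partial_i^k(\chi_kf)\|_{L^1}\le a\sum_{j=0}^k\binom kj(Ck)^{k-j}(\gamma k)^j=a\,\big((C+\gamma)k\big)^k .
\]
Also $\|\chi_kf\|_{L^1}\le a$. Therefore $(1+|\xi|)^k\,|\widehat{\chi_kf}(\xi)|\le a(C'k)^k$. Fourier inversion shows that $\partial^\beta f$ is continuous on $\frac12I$ and bounded there by
\[
a\,(C'k)^k\int_{\R^n}(1+|\xi|)^{-n-1}\,d\xi\le a\,\gamma_1^{|\beta|+1}|\beta|! .
\]
These bounds imply analyticity. \qed

\end{document}
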